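# Large scalar power with a small tensor to scalar ratio in orbifold attractor models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $\alpha$-attractor potential that arises on the visible brane of a five-dimensional $S_1/Z_2$ supergravity when supersymmetry is broken on the hidden brane. Numerical work found $r\gtrsim0.075$ for this potential and concluded that a scalar spectrum $P_\zeta\gtrsim10^{-2}$ forces $r>\mathcal O(0.1)$. We prove that neither restriction holds. For every $\alpha\le10^{-7}$, the same potential can give any maximum of $P_\zeta$ between $3\times10^{-3}$ and $10^{-1}$, any spectral index between $0.964$ and $0.985$, and $r<0.27\,\alpha$. The numbers of e-folds before and after the onset of the feature can be prescribed as well. The proof is analytic and makes no slow-roll approximation for the enhanced modes.

## I. Introduction

Five-dimensional supergravity on an $S_1/Z_2$ orbifold leaves $N=1$ supersymmetry on each of its two branes [1]. A constant superpotential on the hidden brane breaks it, and bulk loops carry the breaking to the visible fields [2]. With the radion held fixed, and to lowest order in the brane-bulk coupling, the visible potential in Planck units is [3]

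$$V=K^{ij^*}W_iW^*_j+m_\phi^2K+3\frac{m_\phi^2}{m_{3/2}}(W+W^*).\tag{1}$$

Diamandis, Kaskavelis, Lahanas and Pavlopoulos [3] applied Eq. (1) to a no-scale model and to the $\alpha$-attractors of [4], for which

$$K=-3\alpha\ln\Big(1-\frac{|\phi|^2+|s|^2}{3}\Big),\qquad W=s\,f(\phi/\sqrt3)\,(3-\phi^2)^{(3\alpha-1)/2}.\tag{2}$$

For cubic $f$, along $s={\rm Im}\,\phi=0$, they obtained

$$V=V_0\Big\{(1-z^2)^{3\alpha}\big(b_0+b_1z+z^2+b_3z^3\big)^2-m_1\ln(1-z^2)\Big\},\qquad z=\tanh\frac{\varphi}{\sqrt{6\alpha}},\tag{3}$$

with $\varphi$ canonical. Their scan gave $r\gtrsim0.075$, and their highest peak, $P_\zeta\simeq3\times10^{-3}$, came with $r=0.125$. In a modified model, without the factor $(1-z^2)^{3\alpha}$, they reached $4\times10^{-4}$ with $r=0.056$. Observations require $r<0.036$ [5]. The spectral index is $n_s=0.9649\pm0.0042$ from Planck [6], and $0.9743\pm0.0034$ when ACT and DESI are included [7].

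The origin of these large values of $r$ can be read off their results. Their four ultra slow-roll (USR) examples in the unmodified models have

$$(n_s,r)=(0.956,\,0.117),\quad(0.9620,\,0.102),\quad(0.9675,\,0.087),\quad(0.9536,\,0.125).$$

A linear potential gives $r=\frac83(1-n_s)$, which equals $0.117$, $0.101$, $0.087$ and $0.124$ in these cases. The tension therefore reflects the position of the CMB scales on the linear branch of the potential. We shall use the soft term differently, to cancel almost exactly the slope of $(1-z^2)^{3\alpha}$.

Several ingredients are known from four-dimensional models.

- A shallow local minimum can enhance the spectrum enough to form primordial black holes [8].
- A cubic $f$ produces such an enhancement in $\alpha$-attractors [9], but it lowers $n_s$, so that the data push the feature towards the end of inflation [10].
- Terms singular at the boundary of field space, including a logarithm, raise $n_s$ [11].
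- Black hole production with a larger $n_s$ has been studied numerically in deformed attractors [12], most recently by adding a Gaussian bump to a singular attractor [13].

Here nothing is added to Eq. (3), and we prove that the tilt, the two e-fold numbers and the height of the spectrum can be assigned independently.

## II. Attractor models at small $\alpha$

Let $0<\alpha\le10^{-7}$. We write $w=1-z=w_0u$, $J=1-w/2$ and $L=-\ln(1-z^2)$, and define

$$g(u)=\nu+cu(1-\beta u+u^2),\qquad \Phi(u)=u-\tfrac12\beta u^2+\tfrac13u^3,$$

with parameters in the box

$$10^{-4}\le\nu\le\tfrac18,\qquad1\le\beta\le3,\qquad1\le c\le100.\tag{4}$$

We consider the potentials

$$V=V_1\Big\{(1-z^2)^{3\alpha}(1-q)^2+3\alpha\big(1+\tfrac\nu2\big)L\Big\},\qquad q=\frac{3\alpha}{4}\Big(c\,\Phi(u)+\frac{\nu w}{2}\Big).\tag{5}$$

The constant $w_0$ is fixed by $q=1$ at $z=0$. It is the small positive root of

$$\big(1-\tfrac38\alpha\nu\big)w_0^3=\tfrac14\alpha c\,\big(1-\tfrac32\beta w_0+3w_0^2\big).$$

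This root is simple and obeys $\alpha c/5\le w_0^3\le\alpha c/4$. Hence $w_0<0.0136$, and $w_0<0.003$ when $c=1$.

Since $1-q$ is a cubic in $z$, Eq. (5) is exactly of the form (3), with

$$b_0=0,\qquad b_1\simeq-1,\qquad b_3\simeq-\tfrac13,\qquad m_1\simeq\tfrac\alpha3\big(1+\tfrac\nu2\big).$$

It is positive except at the Minkowski minimum $z=0$.

Put $t=-\sqrt{2/(3\alpha)}\,\varphi$, so that $dt=du/(Ju)$. Primes denote derivatives with respect to the e-fold number $N$. The exact equation of motion is

$$h'=\kappa(G-h),\qquad h=t',\qquad G=-\frac{2}{3\alpha}\,\partial_t\ln V,\qquad\kappa=3-\epsilon,\qquad\epsilon=\frac{3\alpha}{4}h^2.\tag{6}$$

We start at $u_i=10^{-5}/c$ with the slow-roll velocity $h=G$ and Bunch-Davies initial data.

Let $N_0$ and $N_e$ be the times at which $u=0.1$ and $u=4$. The feature lies between them, and we show below that $\epsilon$ reaches unity less than half an e-fold after $N_e$. The CMB pivot leaves the horizon at $N_*=N_0-N_1$. We denote by $k_*$, $k_0$, $k_e$ the values of $aH$ at these three times.

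At the pivot we use the usual slow-roll expressions

$$A_s=\frac{H^2}{6\pi^2\alpha h_*^2},\qquad r=12\alpha h_*^2,\qquad n_s=1-2G_t-\tfrac32\alpha G^2.\tag{7}$$

The spectrum $P_\zeta(k)$ is that of the exact linear mode equation, evaluated at $N_e$.

**Result.** *Choose any values*

$$0.964\le\bar n_s\le0.985,\qquad30\le N_1\le36,\qquad15\le N_2\le22,\qquad3\times10^{-3}\le\bar P\le10^{-1}.$$

*Choose also a closed band of wavenumbers $I$, with $k_0\in I\subset[k_*,k_e]$, whose ends leave the horizon at fixed numbers of e-folds from $N_0$. For every $0<\alpha\le10^{-7}$ there are parameters in the box (4), and a scale $V_1$, such that*

$$A_s=2.1\times10^{-9},\quad n_s=\bar n_s,\quad N_e-N_0=N_2,\quad\max_{k\in I}P_\zeta=\bar P,\quad r<0.27\,\alpha.\tag{8}$$

The proof occupies the rest of this section and the next two. Its starting point is that $G$ is close to the cubic $g$. Set

$$\gamma=g-\nu+\tfrac12\nu w,\qquad\ell=3\alpha L,\qquad F=e^{-\ell}(1-q)^2,\qquad\Gamma=cu(1+u^2).$$

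Then $q_t=\frac34\alpha J\gamma$ and $\ell_t=-3\alpha z$, and Eq. (5) gives

$$G=\frac{FJ\gamma/(1-q)+z(\nu+2-2F)}{F+(1+\nu/2)\ell}.\tag{9}$$

On $u_i\le u\le4$ we have $J>0.972$, $\ell<7\times10^{-6}$, and

$$|q|\le\min(1.31\times10^{-4},\,10^{-7}\Gamma),\qquad|\gamma|\le\min(5201,\,1.01\Gamma),\qquad|\gamma_t|\le3.01\Gamma .$$

Write $G=Jg+e$. Expanding Eq. (9) in $q$ and $\ell$ gives

$$e=J\gamma\big[q-(1+\tfrac\nu2)\ell\big]+z\big[(4+2\nu)q+(2-\tfrac{\nu^2}{2})\ell\big]-\tfrac14\nu w^2+\dots$$

The omitted terms carry a further factor below $10^{-3}$. Bounding each term and its derivative, we obtain

$$\begin{aligned}G&=Jg+e,&|e|&\le2\times10^{-5}+2\times10^{-4}\,\Gamma,\\ G_t&=J^2ug_u-\tfrac12Jwg+e_t,\qquad&|e_t|&\le10^{-6}+10^{-3}\,\Gamma.\end{aligned}\tag{10}$$

All bounds on $G$ and $G_t$ quoted below for $u\le4$ follow from Eq. (10).

The result also holds for the modified model of [3]. There one drops $(1-z^2)^{3\alpha}$ from Eq. (5) and replaces $1+\nu/2$ by $\nu/2$. Then $G=[(1-q)J\gamma+z\nu]/[(1-q)^2+\nu\ell/2]$, which obeys the same bounds.

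## III. Cosmological evolution

If the inflaton stops, it does so on a rising slope, and it can never pass that point because its energy decreases. A trajectory that reaches $u=4$ therefore has $h>0$ throughout, and

$$hh_t=\kappa(G-h).\tag{11}$$

Dropping the friction term and integrating gives $h<103$ for $u\le4$. In this range, then, $\epsilon<10^{-3}$ and $H$ is constant to better than $0.1\%$.

We shall use three comparison rules.

**(a)** By Eq. (11), the trajectory cannot cross a curve $h=\chi(u)>0$ downwards if $\chi(1+\chi_t/\kappa)<G$. It cannot cross it upwards if the inequality is reversed. Constant $\chi$ shows that $h$ stays between the smallest and largest earlier values of $G$.

**(b)** The rate $\xi=h'/h=\kappa(G/h-1)$ starts at zero and obeys

$$\xi'=\kappa(G_t-\xi)-(1+2\epsilon/\kappa)\,\xi^2.\tag{12}$$

If $G_t\le\Lambda$ up to some time, with $\Lambda>0$, then $\xi\le\xi_\Lambda$, the positive root of $\xi+\xi^2/3=\Lambda$. In particular $1/h\le(1+\Lambda/\kappa)/G$ where $G>0$.

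**(c)** Suppose that $\bar G\ge G$ and $\bar G_t\ge-0.45$ from $u_i$ up to the first zero of $\bar G$, if it has one. Then $h\le\frac54\bar G$, since at a contact point $h_t\le-\kappa/5<\frac54\bar G_t$. The inflaton cannot pass that zero.

We begin with the plateau, $u\le0.1$. With $\rho=cu$ and $\tilde\nu=0.999\nu-2\times10^{-5}$, we have

$$\begin{gathered}\tilde\nu+0.7\rho\le G\le\nu+2\times10^{-5}+1.001\rho,\\ \rho(0.996-6u)-10^{-6}\le G_t\le1.002\rho+10^{-6}\le1.11\rho.\end{gathered}\tag{13}$$

Thus $G$ and $h$ increase and $h\le G$. Integrating $dt/G$ shows that more than 60 e-folds precede $N_0$, so the pivot exists throughout the box. Equation (13) also gives $G_t>0.0184$ whenever $\rho\ge0.0212$.

Take $\nu=10^{-4}$. If $\rho_*\le0.0212$, we would have

$$N_1\ge\int_{0.0212}^{0.1}\frac{d\rho}{\rho\,(1.2\times10^{-4}+1.001\rho)}>36.$$

Hence $\rho_*>0.0212$ and $n_s<0.9632$.

Take instead $\nu=1/8$. Rule (b) gives

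$$30\le N_1\le1.001\Big[\frac1{\tilde\nu}\ln\Big(1+\frac{\tilde\nu}{0.7\rho_*}\Big)+0.53\ln\Big(1+\frac7{\tilde\nu}\Big)\Big].$$

Hence $\rho_*<0.0058$ and $n_s>0.988$.

For any $\nu$, the condition $n_s=\bar n_s$ implies $0.0074<\rho_*<0.0212$. Equation (13) and rule (b) then give

$$0.005<h_*<0.15,\qquad r<0.27\,\alpha.\tag{14}$$

Next let $T=N_e-N_0$, with $T=\infty$ if $u=4$ is not reached. The function $\min(T,30)$ is continuous on the box, because the point $u=4$ is always crossed with $h>0$.

For $\beta=1$ and $u\ge0.1$ we have $G\ge0.97g$. Since $ug_u$ increases, rule (b) applies with $\Lambda=1.003\,ug_u$, and

$$T\le1.061\Big[\int_{0.1}^4\frac{du}{u^2(1-u+u^2)}+0.335\ln\frac{52}{0.091}\Big]<1.061\,(11.10+2.13)<15.$$

For $\beta=3$, suppose the inflaton reaches $u=2.6$. Integrating Eq. (11) from $u=0.1$, and using $\Phi(2.6)-\Phi(0.1)<-1.766$, we would find

$$\tfrac16h^2\le\tfrac16(0.13+0.101c)^2+0.41-1.76c<0.$$

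Hence $T=\infty$.

We now use the continuation theorem of Leray, Schauder and Browder [14], in the following form. Let a map from a rectangle to $\mathbb R^2$ be jointly continuous in its argument and in a parameter $c\in[c_1,c_2]$. Suppose that, for every $c$, its $j$-th component is negative on the lower side and positive on the upper side of the $j$-th coordinate. Then its zeros contain a connected set that meets both $c=c_1$ and $c=c_2$.

The estimates above verify these hypotheses for

$$(\nu,\beta)\longmapsto\big(n_s-\bar n_s,\ \min(T,30)-N_2\big).$$

There is therefore a connected family $\mathcal C$ of models, running from $c=1$ to $c=100$, on which $n_s=\bar n_s$ and $T=N_2$.

It remains to check that inflation ends. For $u\ge4$, $q$ is positive and convex, and $q\le w$ at both ends of this range. Hence $z\le1-q<1$. Using $L\le z^2(1+L)$ in Eq. (9), we get $G\ge0.999J\gamma$. Together with Eq. (10), this gives $G\ge0.99Ju^2(u-3)$ for all $u\ge3$.

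While $\epsilon\le1$, rule (a) then gives $h\ge2(u-3)$, because $2/J+2u<0.99u^2$. As $J\ge1/2$, the time left after $N_e$ is at most

$$\int_4^\infty\frac{du}{u(u-3)}=\tfrac13\ln4<\tfrac12 .$$

The value $\epsilon=1$ is reached within this time, since $\epsilon=3$ at $V=0$.

## IV. The power spectrum

We show that $\max_IP_\zeta/A_s$ is too small at the end $c=1$ of $\mathcal C$ and too large at the end $c=100$.

With $Z=a\sqrt{2\epsilon}$ and conformal time $\tau$, the modes obey $(Z^2\zeta_\tau)_\tau+k^2Z^2\zeta=0$. Define

$$\mathcal E=\frac{k^3}{2\pi^2}\Big(|\zeta|^2+\frac{|\zeta_\tau|^2}{k^2}\Big),\qquad\text{so that}\qquad\mathcal E'=-4(1+\xi)\,\frac{k\,|\zeta_\tau|^2}{2\pi^2}.\tag{15}$$

Thus $\mathcal E$ bounds the spectrum from above, and it can grow only while $\xi<-1$.

Inside the horizon we use $v=Z\zeta$ and $E=k|v|^2+|v_\tau|^2/k$, which equals one initially. The mode equation gives $|E_\tau|\le|Z_{\tau\tau}/Z|\,E/k$, and Eq. (12) gives

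$$Z_{\tau\tau}/Z=(aH)^2\big(2-\epsilon+\kappa G_t-2\epsilon\xi^2/\kappa\big).$$

Suppose $-0.45\le G_t\le\Lambda$ until the time at which $k/aH=X$. Integrating the inequality for $E$, and using $Z\zeta_\tau=v_\tau-aH(1+\xi)v$, we find at that time

$$\mathcal E\le C(\Lambda,X)\,A_s\frac{h_*^2}{h^2},\qquad C(\Lambda,X)=2.02\,(X+1+\xi_\Lambda)^2\,e^{(2+3\Lambda)/X}.\tag{16}$$

The factor $2.02$, in place of $2$, allows for the variation of $H$. We need the values

$$C(8.8,8)<1.2\times10^4,\qquad C(3.92,8)<1500,\qquad C(11.1,18)<8000.$$

**The end $c=1$.** Suppose $\beta\ge2.15$. Rule (c) applies with $\bar G=g|_{\beta=2.15}+0.002$, which has $\bar G_t\ge-0.42$ and vanishes before $u=1.1$. The inflaton is then trapped, so on $\mathcal C$ we must have $\beta<2.15$.

For such $\beta$ we have $G_t\ge-0.43$. Rule (c) with $\bar G=G$ gives $0<h\le\frac54G$, and so $\xi\ge-0.6$. Hence $\mathcal E$ never grows.

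We need a lower bound on $G$ in $0.1\le u\le4$. If $\beta\le1.95$, then $G>0.04$ there. Otherwise we write

$$g=g_m+(u-u_m)^2(u+2u_m-\beta),\qquad u_m=\tfrac13\big(\beta+\sqrt{\beta^2-3}\big)\in[0.948,\,1.142].$$

Suppose $g_m\le0.007$. Then $G\le0.0081+1.7(u-u_m)^2$ for $|u-u_m|\le0.4$. Also $h<0.28$ for $u\le0.548$, by rule (a). Using $h\le\frac54G$ and the convexity of $1/u$, we would get

$$T\ge\frac{\ln5.48}{0.28}+\frac{4}{5\times1.142}\int_{-0.4}^{0.4}\frac{dy}{0.0081+1.7y^2}>6.0+16.6>N_2.$$

Hence $g_m>0.007$, which gives $G>0.0058$.

Rule (a) gives $h\ge0.8(u-1.5)$ for $u\ge1.5$. The passage from $u=1.6$ to $u=4$ therefore takes at most $1.94<\ln8$ e-folds. Every mode with $k\le k_e$ thus reaches $k/aH=8$ before $u=1.6$. Up to that point $G_t\le8.8$, and $G_t\le3.92$ if $\beta\ge1.95$.

For $k\ge k_*$, the velocity at $k/aH=8$ is at least the smaller of $0.95h_*$ and the lower bound on $G$ just found. Here we used $\xi<0.024$ before the pivot. Equations (14)–(16) now give, for all $k_*\le k\le k_e$,

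$$\frac{P_\zeta}{A_s}\le\max\Big\{1.2\times10^4\Big(\frac{0.15}{0.04}\Big)^2,\ 1500\Big(\frac{0.15}{0.0058}\Big)^2\Big\}<1.1\times10^6.\tag{17}$$

**The end $c=100$.** Suppose $\beta\le2.03$. Rule (a) gives $h\ge12.5u$ up to $u=0.4$. It then gives $h\ge5$ up to $u=0.69$, since $G>5$ on that stretch.

Between $u=0.69$ and $u=1.25$ we have $\Delta t<0.6$, and the negative part of $G$ has integral less than $0.73$. By Eq. (11), as long as $h\ge2$ the velocity drops by less than $3(0.6)+\frac32(0.73)<3$. So $h$ remains above $2$. Beyond $u=1.25$ we have $G>3$. It follows that $T<4$, which is impossible on $\mathcal C$.

Thus $\beta>2.03$. Put

$$d=\sqrt{\beta^2/4-1}\in[0.1738,\,1.119],\qquad y=u-\tfrac12\beta,\qquad u_1=\tfrac12(\beta+d)\in[1.1,\,2.06],$$

so that $g=\nu+100u(y^2-d^2)$. We show that the inflaton reaches $u_1$ quickly and spends the remaining time where the potential is strongly concave.

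Write $ug_u=100uB$, with $B=y^2-d^2+2uy$. For $u\ge u_1$ we have $B\ge0.968d+u^2-u_1^2$, while $u_1^2\le1+3d$. Equation (10) gives

$$G_t\ge100u\big[0.917B-0.001(1+u^2)\big]\ge100u\,(0.884d-0.002)>16.\tag{18}$$

The inflaton must climb from $y=d/2$ to $y=d$. Integrating Eq. (11) over this range shows that its velocity $h_1$ at $u_1$ obeys

$$h_1^2\ge5.99\,\big(\tfrac{125}{6}d^3-0.14d\big)>0.49 .$$

Let $\bar u$ be the first point at which $G_t=-0.6$. Equation (13) and rule (b) give $G\ge7$ and $h>1.4$ at $u=0.1$. From there to $\bar u$ we therefore have $G>5$ and $h>1.4$. Equation (12) gives $\xi>-1$ up to $\bar u$.

For $0.1\le u\le\beta/2-0.9d$ we have $|G_t-J^2ug_u|<0.24$. The set of positive $u$ where $ug_u\le-0.36$ is an interval containing $\bar u$ and $\beta/2$. Hence $G_t<0$ from $\bar u$ to $\beta/2-0.9d$. From that point to $u_1$ we have $G<0$.

A local minimum of $h$ requires $h=G>0$ and $G_t\ge0$, so there is none between $\bar u$ and $u_1$. Therefore $0.7\le h\le15$ on $[0.1,u_1]$, the upper bound being that on $G$. This stretch takes less than $4.4$ e-folds.

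Apply Eq. (16) to the mode $k_0$ on the plateau, with $X=18$. Integrating Eq. (15) over the single decrease of $h$, we obtain at $u_1$

$$\mathcal E\le8000\,A_s\,(15/h_1)^4.\tag{19}$$

To turn this into a lower bound, let $\psi$ be the real solution of the mode equation with $\psi=0$ and $Z^2\psi_\tau=-1$ at $N_e$. Conservation of the Wronskian gives $\zeta(N_e)=Z^2(\psi\zeta_\tau-\zeta\psi_\tau)$ at all times. The normalization $Z^2\,{\rm Im}(\zeta^*\zeta_\tau)=-\frac12$ then implies ${\rm Im}[\zeta^*\zeta(N_e)]=-\psi/2$. Hence, at any time,

$$P_\zeta(k)\ge\frac{1}{4\mathcal E}\Big(\frac{k^3\psi}{2\pi^2}\Big)^2.\tag{20}$$

In the backward time $\sigma=N_e-N$, the function $R=h\psi$ obeys

$$R_{\sigma\sigma}=\kappa R_\sigma+\Big(\kappa G_t-\frac{2\epsilon\xi^2}{\kappa}-\frac{k_0^2}{a^2H^2}\Big)R,\qquad R(0)=0,\qquad R_\sigma(0)=\frac{2}{3\alpha h_ea_e^3H}.$$

For $u_1\le u\le4$ we have $|G|\le\min(5300,\,200+G_t)$. By Eq. (6),

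$$2\epsilon\xi^2/\kappa\le\tfrac92\alpha\,(|G|+103)^2\le1+0.003\,G_t .$$

With Eq. (18) and $k_0\le aH$, the coefficient of $R$ exceeds $45$. Comparison with $R_{\sigma\sigma}=2.99R_\sigma+45R$ gives $R\ge R_\sigma(0)\,e^{8.3\sigma}/14$ for $\sigma\ge1$.

At $u_1$ we have $\sigma\ge N_2-4.4$, and

$$\frac{k_0^3\psi}{2\pi^2}\ge\frac{A_sh_*^2}{7h_eh_1}\,e^{8.3\sigma-3N_2}.$$

Inserting this and Eq. (19) in Eq. (20), and using $h_*>0.005$, $h_1>0.7$, $h_e<103$ and $N_2\ge15$, we find

$$\frac{P_\zeta(k_0)}{A_s}\ge\frac{h_*^4\,h_1^2\;e^{16.6(N_2-4.4)-6N_2}}{196\times8000\times15^4\times103^2}>10^{12}.\tag{21}$$

The ratio $\max_IP_\zeta/A_s$ is independent of $V_1$ and continuous on the connected set $\mathcal C$. By Eqs. (17) and (21) it takes every value between $1.1\times10^6$ and $10^{12}$, including $\bar P/(2.1\times10^{-9})$. Choosing $V_1$ to normalize $A_s$ completes the proof of Eq. (8).

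## V. Physical scales and transverse directions

The estimates of this section are of leading order and are not used in the proof.

Take $\alpha=10^{-7}$, $\bar n_s=0.973$, $N_1=31$, $N_2=20$ and $\bar P=10^{-2}$. With $I=[k_*,k_e]$, the spectrum attains $10^{-2}$ and exceeds it nowhere in this range. With $I=[k_0,e^5k_0]$, that value is attained between about $10^{12}$ and $2\times10^{14}\,{\rm Mpc}^{-1}$, the range relevant to asteroid-mass black holes.

On the plateau $\rho'\simeq\rho(\nu+\rho)$, so that

$$\frac{1-n_s}{2}\simeq\rho_*\simeq\frac{\nu}{e^{\nu N_1}-1},\qquad r\simeq12\alpha(\nu+\rho_*)^2,\qquad\frac{dn_s}{d\ln k}\simeq-2\rho_*(\nu+\rho_*).$$

In the example $\nu\simeq0.05$ and $r\simeq5\times10^{-9}$. The running is about $-1.7\times10^{-3}$. It is negative, as in other inflection point models [15], and lies $1.5\sigma$ from the measured $0.0062\pm0.0052$ [7]. The later feature affects the pivot mode only through gradient terms [16], which carry the factor $(k_*/k_0)^2<10^{-26}$.

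The soft mass obeys $m_\phi^2=(1+\nu/2)V_1\simeq3H^2$, so $m_\phi\simeq3\times10^{10}$ GeV. At this scale prompt reheating requires about 52 e-folds after the pivot, close to the chosen $N_1+N_2$.

Like Ref. [3], we have worked along $s={\rm Im}\,\phi=0$. At small $\alpha$ this direction needs stabilizing terms of the kind introduced in [4,17]. With complex $z=\phi/\sqrt3$ and $S=s/\sqrt3$, one may take

$$K=-3\alpha\ln\Big[1-|z|^2-A|S|^2+\frac{\lambda|S|^4}{1-|z|^2}\Big],\qquad A=\frac{(1-|z|^2)^2}{|1-z^2|^2},\qquad\lambda=1.\tag{22}$$

Equation (2) corresponds to $A=1$ and $\lambda=0$. The two choices give the same kinetic term and the same potential (3) on the trajectory.

To find the transverse masses, put $z=\tanh[(\varphi+i\theta)/\sqrt{6\alpha}]$. On the plateau, the first term of Eq. (1) then carries the factors

$$A^{-1}\cos\frac{2\theta}{\sqrt{6\alpha}}\qquad\text{and}\qquad1+(4\lambda-2)\frac{|S|^2}{1-|z|^2}.$$

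The canonical modulus squared of $S$ is $3\alpha|S|^2/(1-|z|^2)$, and in Eq. (22) $A=\cos^2(2\theta/\sqrt{6\alpha})$. Both masses squared are therefore $-2H^2/\alpha$ for Eq. (2) and $+2H^2/\alpha$ for Eq. (22). The last term of Eq. (1) displaces the heavy field $s$ slightly. This changes $V$ by a nearly constant fraction of order $\alpha\,m_\phi^2/m_{3/2}^2$.

## VI. Conclusions

In the orbifold $\alpha$-attractor model, a large scalar spectrum does not require a large tensor to scalar ratio. The potential (3), with cubic $f$ and with the factor $(1-z^2)^{3\alpha}$ retained, admits $P_\zeta=10^{-2}$ together with $r<3\times10^{-8}$ and with the spectral index preferred by either Planck or ACT. The supersymmetry breaking term creates the plateau, and its small uncancelled slope sets $n_s$.

We have proved that suitable couplings exist in the box (4), without computing their finely tuned values. The argument does not locate the maximum inside $I$, and different bands may select different couplings. The restriction $\alpha\le10^{-7}$ comes from our error bounds, and we do not claim that it is necessary. The no-scale potential of [3], radion stabilization, and the nonlinear effects that determine the black hole abundance are not treated here.
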